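\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\riem}{Rm}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\av}{\mathbb E}

\begin{document}
\title[An entropy proof of Type I curvature estimates]{An entropy proof of the integral curvature estimates for Type I Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gianniotis's integral bounds for the curvature tensor and its derivatives along a compact Type I Ricci flow, including the improved exponent under positive isotropic curvature. We evolve the uniform measure on the high curvature region by the conjugate heat equation, and bound the volume of the region by the growth of the entropy. No stratification, splitting theorem or covering argument is needed.
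\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g(t))_{t\in[0,T)}$, $T<+\infty$, be a Ricci flow on a closed manifold which is of Type I, meaning that
\begin{equation}\label{typeI}
|\riem|\leq \frac{B}{T-t}\qquad\text{on } M\times[0,T).
\end{equation}
We may assume that $M$ is connected and $n\geq2$. Throughout the paper, $m$ denotes one of the following integers:
\begin{enumerate}
\item[(a)] $m=2$, with no further assumption;
\item[(b)] $m=3$, if $n=4$ and $g(0)$ has positive isotropic curvature;
\item[(c)] $m=n-1$, if $n\geq4$ and the Weyl tensor is bounded on $M\times[0,T)$.
\end{enumerate}
Our purpose is to give a new proof of the following theorem of Gianniotis. Cases (a) and (b) form Theorem 1.1 of \cite{G}, and case (c) is the remark that closes that paper.

\begin{theorem}\label{thm:main}
For every integer $j\geq0$ and every $p\in(0,m)$ there is $C_{p,j}<+\infty$ such that
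\begin{align}
\int_M|\nabla^j\riem|^{\frac{p}{j+2}}\,d\mu_{g(t)}&\leq C_{p,j}\qquad\text{for all } t\in[0,T),\label{slice}\\
\int_0^T\!\!\int_M|\nabla^j\riem|^{\frac{p+2}{j+2}}\,d\mu_{g(t)}\,dt&\leq C_{p,j}.\label{spacetime}
\end{align}
Estimate \eqref{slice} also holds at $t=T$, with $M$ replaced by
$$\Omega=\Big\{x\in M:\ \sup_{t\in[0,T)}|\riem|(x,t)<+\infty\Big\}.$$
\end{theorem}

As in \cite{G}, the constant depends on $p$, $j$ and the flow. The flow is determined by $g(0)$ and $T$, and by $g(0)$ alone if $T$ is the singular time.

In dimension three, time-slice bounds of this kind are due to Kleiner--Lott \cite{KL}. The proof in \cite{G} follows the quantitative stratification of Cheeger--Naber \cite{CN}. It uses a reduced volume based at the singular time, a structure theorem for the spine of a shrinking soliton, quantitative rigidity and splitting lemmata, an inductive covering, and pseudolocality. Stronger results have been obtained since. Building on Bamler's structure theory \cite{B}, Fang--Li \cite{FL} remove the Type I assumption in case (a), and Gianniotis--Leskas \cite{GL} reach $p=2$ for Type I flows by a neck decomposition. These works also rest on almost splitting and on coverings at many scales.

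We replace that machinery by one differential inequality for the entropy. It gives the following volume estimate, from which Theorem \ref{thm:main} follows by integration.

\begin{theorem}\label{thm:vol}
For every integer $j\geq0$ and every $\eta\in(0,1)$ there is $C<+\infty$ such that, for all $s\in[0,T)$ and $r\in(0,1]$,
$$\vol_{g(s)}\big(\{|\nabla^j\riem|(\cdot,s)\geq r^{-j-2}\}\big)\leq Cr^{m-\eta}.$$
\end{theorem}

The idea is as follows. Let $A$ be the high curvature region at time $s$, let $\tau=s-t$, and let $v=e^{-f}$ solve the conjugate heat equation starting from the uniform probability density on $A$. The entropy $-\int v\log v$ starts at $\log\vol(A)$ and is always bounded above. Up to a bounded error, its increase is the integral in $\tau$ of $2\tau\int|\ric+\hess f|^2v$. Now $v$ is an average of conjugate heat kernels $e^{-f_x}$, $x\in A$, and each $f_x$ almost solves the shrinking soliton equation at most scales. Hence $\ric+\hess f$ is close to $g/2\tau$ minus the covariance of the vectors $\nabla f_x$. On a soliton, the contraction of $\riem$ with $\nabla f_x$ does not depend on the potential $f_x$, so this covariance lives on the kernel of $\riem$. If the kernel has codimension at least $m$, then $|\ric+\hess f|^2$ is at least about $m/4\tau^2$. The entropy therefore gains about $m\log(1/r)$ between $\tau=r^2$ and a fixed scale, which bounds $\vol(A)$.

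Entropy has recently been used to detect the loss of two dimensions in a different problem: Ge \cite{Ge} proves Gromov's volume growth conjecture using the Nash entropy and the Fisher metric of the heat kernel. Chow--Koirala \cite{CK} study that metric along the Ricci flow. The Fisher metric differentiates a heat kernel in its base point and averages over the other variable, while our covariance exchanges these roles. The sources of other ideas are indicated where they are used.

In Section \ref{sec:mono} we state the facts about the conjugate heat equation that we need; they hold on every compact Ricci flow. In Section \ref{sec:rank} we show that a conjugate heat kernel based at a point of high curvature has most of its mass where $\riem$ has rank at least $m$. Theorem \ref{thm:vol} is proved in Section \ref{sec:vol} and Theorem \ref{thm:main} in Section \ref{sec:curv}. We neither use nor reprove the intermediate results of \cite{G} on the quantitative strata and on complete noncompact flows.

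\section{Monotonicity formulae}\label{sec:mono}

Fix $j\geq0$ and a time $s\in[T/2,T)$, and write $\tau=s-t\in(0,s]$ and $\Box=\partial_t-\Delta$. Constants may depend on the flow and on $j$, as well as on $\varepsilon,\delta,\eta,p$ once these are chosen. They never depend on $s$, $\tau$, $r$ or on points of $M$.

The maximum principle gives $R\geq-C$, and hence $\vol_{g(t)}(M)\leq C$. By \eqref{typeI} and Shi's estimates \cite{Shi},
\begin{equation}\label{shi}
|\nabla^i\riem|\leq C_i(T-t)^{-\frac{i+2}{2}}\qquad\text{on } M\times[0,T).
\end{equation}
Since $\tau\leq T-t$, we may replace $T-t$ by $\tau$ here when $t<s$.

\subsection{The conjugate heat kernel.}
Let $u_x=e^{-f_x}$ be the solution of the conjugate heat equation $\partial_\tau u=\Delta u-Ru$ which tends to the Dirac mass at $x$ as $\tau\to0$. Then $d\nu_{x,\tau}=u_x\,d\mu_{g(t)}$ is a probability measure, and
\begin{equation}\label{duality}
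\frac{d}{dt}\int\psi\,d\nu_{x,\tau}=\int\Box\psi\,d\nu_{x,\tau}
\end{equation}
for every smooth $\psi$. The function $\int_Mu_x\,d\mu_{g(s)}(x)$ solves the same equation and equals $1$ at $\tau=0$. Since $R\geq-C$, the maximum principle gives
\begin{equation}\label{mass}
\int_Mu_x\,d\mu_{g(s)}(x)\leq C.
\end{equation}

We measure the failure of the soliton equation by
$$E_x=\ric+\hess f_x-\frac{g}{2\tau},\qquad D_x(\tau)=\tau^2\int|E_x|^2\,d\nu_{x,\tau}.$$
Perelman's $\mathcal W$-entropy of $u_x$ tends to $0$ as $\tau\to0$, has derivative $-2D_x(\tau)/\tau$, and at $\tau=s$ is at least the infimum $\boldsymbol\mu(g(0),s)$; see \cite[\S3]{P} and \cite[\S2.2]{HN}. As $s\in[T/2,T]$, this gives
\begin{equation}\label{W}
\int_0^sD_x(\tau)\,\frac{d\tau}{\tau}\leq-\tfrac12\boldsymbol\mu(g(0),s)\leq C.
\end{equation}

We also use the logarithmic Sobolev inequality of Hein--Naber and the concentration inequality that it implies \cite[\S\S1.2--1.3]{HN}. For $\nu=\nu_{x,\tau}$, every smooth $U>0$ and all measurable $Z,Z'\subset M$, they state that
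\begin{align}
\int U^2\log\frac{U^2}{\int U^2d\nu}\,d\nu&\leq4\tau\int|\nabla U|^2\,d\nu,\label{lsi}\\
\nu(Z)\,\nu(Z')&\leq\exp\Big(-\frac{d_{g(t)}(Z,Z')^2}{8\tau}\Big).\label{conc}
\end{align}

\subsection{Entropy and energy.}
Let $v=e^{-f}$ be any positive solution of the conjugate heat equation for $\tau\in(0,s]$, with unit mass. Set $S=\ric+\hess f$ and
$$H(\tau)=-\int v\log v\,d\mu,\qquad \mathcal F(\tau)=\int(R+|\nabla f|^2)\,v\,d\mu=\int(\operatorname{tr}S)\,v\,d\mu.$$
An integration by parts gives $H'=\mathcal F$, and Perelman's formula \cite[\S1]{P} reads $\mathcal F'=-2\int|S|^2v\,d\mu$. Thus
\begin{equation}\label{entropy}
\frac{d}{d\tau}\big(H-\tau\mathcal F\big)=2\tau\int|S|^2v\,d\mu.
\end{equation}
Moreover,
\begin{equation}\label{HF}
H\leq\log\vol_{g(t)}(M)\leq C,\qquad -C\leq\tau\mathcal F\leq\frac n2.
\end{equation}
The bound on $H$ is Jensen's inequality. The bounds on $\mathcal F$ follow from $R\geq-C$ and from $\mathcal F'\leq-\frac2n\mathcal F^2$.

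\section{The rank of the curvature tensor}\label{sec:rank}

\subsection{High curvature persists backwards in time.}
To treat all derivatives at once, let $N=(j+2)!$ and define $Q\geq1$ by
$$Q^N=1+\sum_{i=0}^j\big(|\nabla^i\riem|^2\big)^{\frac{N}{i+2}}.$$
The exponents are positive integers, so $Q$ is smooth. We have $|\nabla^i\riem|^2\leq Q^{i+2}$ for $i\leq j$, and $\tau Q\leq C$ by \eqref{shi}. For $i\leq j$, the standard evolution inequalities give
$$\Box|\nabla^i\riem|^2\leq C\sum_{a+b=i}|\nabla^a\riem||\nabla^b\riem||\nabla^i\riem|\leq CQ^{i+3}.$$
Since $\Box\psi^k\leq k\psi^{k-1}\Box\psi$ for $\psi\geq0$ and integers $k\geq1$, there is a constant $\Lambda>0$ with
\begin{equation}\label{boxQ}
\Box Q^N\leq\Lambda Q^{N+1}.
\end{equation}

The next lemma plays the role of an $\varepsilon$-regularity theorem. Its proof uses the classical device of absorbing a potential by a logarithmic Sobolev inequality; compare \cite{Gross}.

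\begin{lemma}[Persistence]\label{lem:persist}
There is $c>0$ such that, if $\tau\in(0,s]$ and $\tau Q(x,s)\geq1$, then
$$\nu_{x,\tau}\big(\{\tau Q(\cdot,s-\tau)\geq c\}\big)\geq c.$$
\end{lemma}

\begin{proof}
Let $U=Q^N$ and $\phi(t)=\int U^2d\nu$, where $\nu=\nu_{x,s-t}$. By \eqref{duality} and \eqref{boxQ},
$$\phi'\leq2\Lambda\int QU^2\,d\nu-2\int|\nabla U|^2\,d\nu.$$
For any smooth $h$, Jensen's inequality for the probability measure $U^2d\nu/\phi$ gives the first inequality below, and \eqref{lsi} gives the second:
$$\int hU^2\,d\nu-\phi\log\int e^h\,d\nu\leq\int U^2\log\frac{U^2}{\phi}\,d\nu\leq4\tau\int|\nabla U|^2\,d\nu.$$
Take $h=4\Lambda\tau Q$ and divide by $2\tau$. Since $0\leq h\leq C$ we have $e^h\leq1+C\tau Q$, so at every time $t<s$
$$\phi'\leq\frac{\phi}{2\tau}\log\int e^h\,d\nu\leq C\phi\int Q\,d\nu\leq C\phi^{1+\frac1{2N}}.$$
Thus $(\phi^{-1/(2N)})'\geq-C$. As $\phi(t)\to Q(x,s)^{2N}$ when $t\to s$, for $\tau$ as in the statement we obtain
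$$\phi(s-\tau)^{-\frac1{2N}}\leq Q(x,s)^{-1}+C\tau\leq(1+C)\tau.$$
In other words, $\int(\tau Q)^{2N}d\nu\geq c_0$ for a constant $c_0>0$. This integral is at most $c^{2N}+C\nu(\{\tau Q\geq c\})$ for every $c>0$, so the lemma holds for small $c$.
\end{proof}

\subsection{Curved directions.}
For a tangent vector $\xi$ define
$$\riem(\xi)_{abc}=\nabla_a\nabla_b\xi_c-\nabla_b\nabla_a\xi_c,$$
using any extension of $\xi$. Up to sign, this is the contraction of $\xi$ with the last slot of $\riem$. Let $\lambda(y,t)$ be the $m$-th largest singular value of the linear map $\xi\mapsto\riem(\xi)$ on $(T_yM,g(t))$. It depends continuously on the curvature tensor and scales like $|\riem|$.

\begin{lemma}[Rank lemma]\label{lem:rank}
For every $\varepsilon>0$ there is $\delta\in(0,T/2)$ such that, if $Q(x,s)^{-1}\leq\tau\leq\delta$, then
$$\nu_{x,\tau}\big(\{\tau\lambda(\cdot,s-\tau)\geq\delta\}\big)\geq1-\varepsilon.$$
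\end{lemma}

\begin{proof}
Let $c$ be given by Lemma \ref{lem:persist} and choose $L$ with $e^{-L^2/8}\leq c\varepsilon$. By that lemma and \eqref{conc}, the $L\sqrt\tau$-neighbourhood of $\{\tau Q\geq c\}$ at time $s-\tau$ has $\nu_{x,\tau}$-measure at least $1-\varepsilon$. It therefore suffices to find $\delta$ such that $\tau\lambda\geq\delta$ on this neighbourhood, for all $s\in[T/2,T)$ and $\tau\leq\delta$.

Suppose there is no such $\delta$. Then there are $s_k\in[T/2,T)$, $\tau_k\to0$ and points $y_k,z_k$ such that, at time $s_k-\tau_k$,
$$\tau_kQ(z_k)\geq c,\qquad d(y_k,z_k)\leq L\sqrt{\tau_k},\qquad\tau_k\lambda(y_k)\to0.$$
The flows $\tau_k^{-1}g(s_k+\tau_kt)$, $t\in[-s_k/\tau_k,0)$, satisfy $|\riem|\leq B/|t|$ and $R\geq-C\tau_k$. We base them at $(y_k,-1)$. By Perelman's no local collapsing theorem \cite[\S4]{P} and Hamilton's compactness theorem \cite{H1}, a subsequence converges smoothly to a complete connected flow $(M_\infty,g_\infty(t),y_\infty)_{t<0}$ with $|\riem|\leq B/|t|$ and $R\geq0$. The conditions on $z_k$ show that $g_\infty(-1)$ is not flat, and the last condition gives $\lambda(y_\infty,-1)=0$.

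We claim that $R(y_\infty,-1)>0$; compare \cite[\S3]{EMT}. Otherwise, the strong maximum principle for $\Box R=2|\ric|^2$ gives $R\equiv0$, and hence $\ric\equiv0$, for $t\leq-1$. Then $g_\infty(t)=g_\infty(-1)$ for $t\leq-1$. Letting $t\to-\infty$ in $|\riem|\leq B/|t|$ shows that this metric is flat, which is false.

Let $K$ be the kernel of $\xi\mapsto\riem(\xi)$ at $(y_\infty,-1)$. Since $\lambda=0$ there, $\dim K^\perp\leq m-1$. By its symmetries, $\riem$ vanishes whenever one of its arguments lies in $K$. In each case this contradicts the claim.

(a) Here $\dim K^\perp\leq1$, so $\riem=0$ at this point.

(b) Let $a_1\leq a_2\leq a_3$ be the eigenvalues of the block $\Lambda^2_+\to\Lambda^2_+$ of the curvature operator, for a local orientation. Their sum is a positive multiple of $R$. Hamilton's pinching estimate states that $a_3\leq C(a_1+C)$ along any compact four-dimensional Ricci flow with positive isotropic curvature; see \cite[Theorem B1.1]{H2} or \cite[Lemma 2.1]{CZ}. Hence $a_3\leq Ca_1$ on $M_\infty$. Since $\dim K^\perp\leq2$, the curvature operator has rank at most one at our point. Thus $a_1\leq0$, so $a_3\leq0$ and $R\leq0$.

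(c) The Weyl tensor of the limit vanishes, and $K$ contains orthonormal vectors $e_1,e_2$. Their sectional curvature is therefore
$$0=\frac{\ric(e_1,e_1)+\ric(e_2,e_2)}{n-2}-\frac{R}{(n-1)(n-2)}.$$
Both Ricci terms vanish, so $R=0$.
\end{proof}

\section{The volume estimate}\label{sec:vol}

\subsection{Averages of conjugate heat kernels.}
The following lemma is the main step. Its proof takes place on a single time slice.

\begin{lemma}[Entropy production]\label{lem:production}
Let $\sigma$ be a probability measure on $M$, let $v=e^{-f}=\int u_x\,d\sigma(x)$, and let $S=\ric+\hess f$. For all $\varepsilon,\delta>0$ there is $C$, independent of $\sigma$, such that for every $\tau\in(0,s]$
$$\tau^2\int|S|^2v\,d\mu\geq\int\Big[\frac m4\Big(\nu_{x,\tau}(\{\tau\lambda\geq\delta\})-\varepsilon\Big)-CD_x(\tau)\Big]\,d\sigma(x).$$
\end{lemma}

\begin{proof}
The inequality is scale invariant, so we rescale to $\tau=1$ and drop $\tau$ from the notation. By \eqref{shi}, $|\nabla^i\riem|\leq C$ for $i=0,1,2$.

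\emph{Step 1: one kernel.} Define
\begin{equation}\label{Y}
(Y_x)_{abc}=\nabla_a(E_x)_{bc}-\nabla_b(E_x)_{ac}=\riem(\nabla f_x)_{abc}+\nabla_a\ric_{bc}-\nabla_b\ric_{ac}.
\end{equation}
On a soliton, $Y_x=0$ is a well-known identity. We prove its quantitative form
\begin{equation}\label{Ybound}
\int|Y_x|^2\,d\nu_x\leq C\big(\sqrt{D_x}+D_x\big).
\end{equation}
Integration by parts gives
$$\int|\nabla f_x|^4\,d\nu_x=\int\operatorname{div}\big(|\nabla f_x|^2\nabla f_x\big)\,d\nu_x\leq C\int|\nabla f_x|^2|\hess f_x|\,d\nu_x.$$
By Cauchy--Schwarz and $|\hess f_x|\leq|E_x|+C$, it follows that
\begin{equation}\label{moments}
\int|\nabla f_x|^4\,d\nu_x\leq C\int|\hess f_x|^2\,d\nu_x\leq C(1+D_x).
\end{equation}
Now integrate by parts using the first expression in \eqref{Y}, and then bound $Y_x$ and $\nabla Y_x$ using the second:
\begin{align*}
\int|Y_x|^2\,d\nu_x=2\int\langle Y_x,\nabla E_x\rangle\,d\nu_x
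&\leq C\int|E_x|\big(|\nabla Y_x|+|Y_x||\nabla f_x|\big)\,d\nu_x\\
&\leq C\int|E_x|\big(1+|\nabla f_x|^2+|\hess f_x|\big)\,d\nu_x.
\end{align*}
By \eqref{moments} this is at most $C\sqrt{D_x(1+D_x)}$, which proves \eqref{Ybound}.

\emph{Step 2: averaging.} Fix $y\in M$. For a family of tensors $\psi_x$ at $y$, write
$$\av[\psi_x]=\frac1{v(y)}\int\psi_x\,u_x(y)\,d\sigma(x).$$
This is the mean with respect to a probability measure in $x$. Differentiating $e^{-f}=\int e^{-f_x}d\sigma(x)$ once and twice, we find
$$\nabla f=\av[\nabla f_x],\qquad\hess f=\av[\hess f_x]-\av[\xi_x\otimes\xi_x],$$
where $\xi_x=\nabla f_x-\nabla f$. (These identities are classical in statistics \cite{L}; see \cite{WJ} for related computations along the Euclidean heat flow.) Hence
\begin{equation}\label{S}
S=\frac g2+\av[E_x]-\av[\xi_x\otimes\xi_x].
\end{equation}
The Ricci terms in \eqref{Y} do not depend on $x$. Therefore $\riem(\xi_x)=Y_x-\av[Y_x]$, and so
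\begin{equation}\label{variance}
\av\big[|\riem(\xi_x)|^2\big]\leq\av\big[|Y_x|^2\big].
\end{equation}

Suppose that $\lambda(y)\geq\delta$. Let $P$ be the orthogonal projection of $T_yM$ onto the span of the first $m$ singular vectors of $\xi\mapsto\riem(\xi)$, so that $\delta|P\xi|\leq|\riem(\xi)|$ for every $\xi\in T_yM$. Using $|S-\frac12P|^2\geq0$, then \eqref{S}, and then \eqref{variance}, we obtain
\begin{align*}
|S|^2\geq\langle S,P\rangle-\frac m4&=\frac m4+\av\big[\langle E_x,P\rangle-|P\xi_x|^2\big]\\
&\geq\frac m4-\av\big[\sqrt m\,|E_x|+\delta^{-2}|Y_x|^2\big].
\end{align*}
Consequently, at every point of $M$,
$$|S|^2\geq\av\Big[\frac m4\mathbf 1_{\{\lambda\geq\delta\}}-\sqrt m\,|E_x|-\delta^{-2}|Y_x|^2\Big].$$
Integrate against $v\,d\mu$. By Fubini's theorem and \eqref{Ybound},
$$\int|S|^2v\,d\mu\geq\int\Big[\frac m4\nu_x(\{\lambda\geq\delta\})-C\big(\sqrt{D_x}+D_x\big)\Big]\,d\sigma(x).$$
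The lemma follows, since $C\sqrt{D_x}\leq\frac m4\varepsilon+\frac{C^2}{m\varepsilon}D_x$.
\end{proof}

\begin{remark}
The projection $P$ is chosen separately at each point and is never differentiated. This is why we do not need to split off Euclidean factors.
\end{remark}

\subsection{Proof of Theorem \ref{thm:vol}.}
Let $\varepsilon=\eta/(2m)$, and let $\delta$ be given by Lemma \ref{lem:rank}. Since $|\nabla^j\riem|^2\leq Q^{j+2}$, it suffices to bound
$$V=\vol_{g(s)}(A),\qquad A=\{Q(\cdot,s)\geq r^{-2}\}.$$
The total volume is bounded, and $Q$ is bounded on $M\times[0,T/2]$. We may thus assume that $s\geq T/2$, $r^2<\delta$ and $V>0$.

Let $\sigma$ be the restriction of $V^{-1}\mu_{g(s)}$ to $A$, and let $v=\int u_x\,d\sigma(x)$. This is a positive solution of the conjugate heat equation with unit mass. By \eqref{mass} we have $v\leq C/V$, and hence
\begin{equation}\label{Hlower}
H(r^2)\geq\log V-C.
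\end{equation}
For $\tau\in[r^2,\delta]$, Lemma \ref{lem:rank} applies to every $x\in A$. By \eqref{entropy} and Lemma \ref{lem:production},
$$\frac{d}{d\tau}\big(H-\tau\mathcal F\big)\geq\frac{m-\eta}{2\tau}-\frac C\tau\int D_x(\tau)\,d\sigma(x).$$
Integrate over $[r^2,\delta]$. The integral of the left side is at most $C-\log V$, by \eqref{HF} and \eqref{Hlower}. The integral of the last term is bounded, by \eqref{W}. Thus
$$C-\log V\geq\frac{m-\eta}2\log\frac\delta{r^2},$$
that is, $V\leq Cr^{m-\eta}$.\qed

\section{Curvature estimates}\label{sec:curv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w=|\nabla^j\riem|^{1/(j+2)}$ and choose $\eta\in(0,1)$ with $p<m-\eta$. By Theorem \ref{thm:vol}, for every $t\in[0,T)$,
\begin{align*}
\int_Mw^p\,d\mu_{g(t)}&\leq\vol_{g(t)}(M)+p\int_0^1r^{-p-1}\vol_{g(t)}\big(\{w\geq r^{-1}\}\big)\,dr\\
&\leq C+C\int_0^1r^{m-\eta-p-1}\,dr\leq C.
\end{align*}
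This is \eqref{slice}.

Next choose $q$ with $p<q<\min\{m,p+2\}$. By \eqref{shi} we have $w\leq C(T-t)^{-1/2}$, so
$$w^{p+2}\leq C(T-t)^{-1+\frac{q-p}2}\,w^q.$$
Applying \eqref{slice} with exponent $q$ and integrating in $t$ gives \eqref{spacetime}.

It remains to consider $t=T$. The metric $g(T)$ in the statement is defined on $\Omega$ by virtue of \cite[Theorem 1.8]{EMT}, which we use for no other purpose. That theorem says that, in a Type I flow, if the curvature is unbounded on $O\times[0,T)$ for every neighbourhood $O$ of $x$, then $R(x,t)$ blows up at the rate $(T-t)^{-1}$. Hence $\Omega$ is open and the curvature is locally uniformly bounded on it. By Shi's local estimates, $g(t)$ converges to a metric $g(T)$ in $C^\infty_{\mathrm{loc}}(\Omega)$. Fatou's lemma now gives
$$\int_\Omega w^p\,d\mu_{g(T)}\leq\liminf_{t\to T}\int_Mw^p\,d\mu_{g(t)}\leq C,$$
which completes the proof.
\end{proof}

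\end{document}
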